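\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\rmH{{\rm H}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\dd{\mathsf d}
\def\div{{\rm div}\,}
\def\Re{{\rm Re}\,}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill{$\square$}\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Sharp Hardy--Leray inequalities for solenoidal fields in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.} We determine the best constant in the Hardy--Leray inequality for divergence-free fields supported in a half-space or in any circular cone, for all power weights and all dimensions $n\ge3$. In the half-space, axisymmetric fields are not optimal. In narrow cones, homogeneous profiles are not optimal.}

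\section{Introduction}

Let $n\ge 3$, $\gamma\in\R$, and let $\C=\{r\sigma~|~r>0,\ \sigma\in\omega\}$ be the cone over an open set $\omega\subseteq\S^{n-1}$. This paper concerns the largest constant $m_\gamma(\C)$ such that
\begin{equation}
\label{eq:HL}
m_\gamma(\C)\int\limits_\C|x|^{2\gamma-2}|u|^2\,dx\le\int\limits_\C|x|^{2\gamma}|\nabla u|^2\,dx~,\qquad
u\in C^\infty_c(\C;\R^n),\quad \div u=0.
\end{equation}
For $\gamma=0$, this is the critical coupling constant of the potential $|x|^{-2}$ for the Stokes operator with no-slip boundary conditions. We put
$$
\rmH=\gamma+\frac{n-2}2~,\qquad \kappa=\frac n2-\gamma .
$$

Without the constraint $\div u=0$ the problem is scalar, and the best constant is $\rmH^2+\lambda_1(\omega)$, where $\lambda_1(\omega)$ is the first Dirichlet eigenvalue of $\omega$; see \cite{N}, and \cite{CMN} for general exponents and weights. In particular, for $\gamma=0$ and for the half-space $\R^n_+=\{x_n>0\}$ one gets $n^2/4$.

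Costin and Maz'ya \cite{CM} asked how much the constraint improves the constant, and gave the answer for axisymmetric fields on $\R^n$. Their symmetry assumption was weakened in \cite{HT} and removed by Hamamoto \cite{H3,H}, who proved that
\begin{equation}
\label{eq:CM}
m_\gamma(\R^n\setminus\{0\})=\rmH^2+\min\Big\{n-1~,~2+\frac{4(n-1)(\gamma-1)}{n-1+\kappa^2}\Big\}.
\end{equation}
For $n=3$, $\gamma=0$, Leray's constant $1/4$ is thus replaced by $25/68$. Another proof in this case, with remainder terms, was recently given in \cite{MQ}. An improved inequality for solenoidal fields tangent to the sides of a plane wedge can be found in \cite[Lemma 2.2]{BG}.

The proof of (\ref{eq:CM}) in \cite{H} treats the poloidal and the toroidal parts of a field separately. In the presence of a wall these parts are coupled by the boundary condition. As far as we know, the value of $m_\gamma(\C)$ was an open question for every cone with a wall in dimension $n\ge3$, even for $\gamma=0$ and $\C=\R^3_+$. We settle it for all circular cones in Theorems \ref{T:sphere} and \ref{T:circular}. The most explicit form of the answer is in Theorem \ref{T:main}.

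\medskip

We begin with arbitrary cones. Let $X(\omega)$ be the completion of the smooth, compactly supported tangent fields on $\omega$ in the norm $\|v\|_{H^1}+\|\div v\|_{H^1}$. For $z\in\mathbb C\setminus\{0\}$ we put
\begin{equation}
\label{eq:M}
U_z[v]=v-\frac{\div v}{z}\,\sigma~,\qquad
J_z(v)=\frac{\int_\omega|\nabla U_z[v]|^2d\sigma}{\int_\omega|U_z[v]|^2d\sigma}~,\qquad
\M(z)=\min_{v\in X(\omega),\ v\ne0}J_z(v),
\end{equation}
where the spherical gradient acts on each Cartesian component. The homogeneous field $r^{z+1-n}U_z[v]$ is solenoidal. The minimum exists by the Rellich theorem, because the fields $U_z[v]$ form a closed subspace of $H^1_0(\omega;\mathbb C^n)$. Clearly $\M(z)\ge\lambda_1(\omega)$.

The first two theorems are solenoidal counterparts of the reduction to the sphere and of the non-attainment results known for scalar functions \cite{N,CMN}. As in \cite{CM,H}, they rely on the Fourier transform in $\log r$.

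\begin{Theorem}
\label{T:sphere}
For any cone $\C$ and any $\gamma\in\R$,
\begin{equation}
\label{eq:reduction}
m_\gamma(\C)=\rmH^2+\inf\big\{\tau^2+\M(\kappa+i\tau)~\big|~\tau\in\R,\ \kappa+i\tau\ne0\big\}.
\end{equation}
\end{Theorem}

Let $\mathcal D_\gamma(\C)$ be the completion of the class of fields in (\ref{eq:HL}), the squared norm being the sum of the two integrals there.

\begin{Theorem}
\label{T:strict}
\begin{itemize}
\item[$i)$] No nontrivial field in $\mathcal D_\gamma(\C)$ gives equality in (\ref{eq:HL}).
\item[$ii)$] Let $\omega$ be connected. If $m_\gamma(\C)=\rmH^2+\lambda_1(\omega)$, then $\overline\C$ is invariant under the translations along some line, and $\rmH(\rmH+2-n)=\lambda_1(\omega)$. In particular, for $\gamma=0$ the constraint always increases the constant.
\end{itemize}
\end{Theorem}

Next we turn to circular cones. We write $\sigma=(\xi\sin\theta,\cos\theta)$ with $\xi\in\S^{n-2}$, and denote by $\C_\vartheta$ the cone over the cap $\omega_\vartheta=\{\theta<\vartheta\}$, $0<\vartheta<\pi$. Given $\alpha\in\R$, take $\nu\in\mathbb C$ such that $\nu(\nu+n-2)=\alpha$ and define the real functions
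$$
P_\alpha={}_2F_1\Big(-\nu,\nu+n-2;\frac{n-1}2;\sin^2\frac\theta2\Big),\quad
Q_\alpha=\sin\theta~{}_2F_1\Big(1-\nu,\nu+n-1;\frac{n+1}2;\sin^2\frac\theta2\Big).
$$
For $z\ne0$ and $\mu>0$, the polynomial
\begin{equation}
\label{eq:p}
p(\alpha)=\alpha^2+\big(|z|^2+n-1-4\,\Re z-\mu\big)\alpha-(\mu+n-3)|z|^2
\end{equation}
has two roots $\alpha_-<0<\alpha_+$. We write $P_\pm,Q_\pm$ for $P_{\alpha_\pm},Q_{\alpha_\pm}$, and set
$$
\begin{aligned}
F_0(\mu)&=P_+Q_--P_-Q_+~,\\
F_1(\mu)&=\big(\alpha_+Q_+Q_-'-\alpha_-Q_-Q_+'\big)\big(Q_\mu'+(n-3)Q_\mu\cot\vartheta\big)
-\frac{n-2}{\sin^2\vartheta}\,(\alpha_+-\alpha_-)\,Q_+Q_-Q_\mu~.
\end{aligned}
$$
Here primes are derivatives in $\theta$, and all functions are evaluated at $\theta=\vartheta$.

\begin{Theorem}
\label{T:circular}
Let $\omega=\omega_\vartheta$ and $z\ne0$. Then $\M(z)$ is the least positive zero of the function
$$\mu\mapsto Q_\mu(\vartheta)F_0(\mu)F_1(\mu).$$
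\end{Theorem}

This determines $m_\gamma(\C_\vartheta)$ for all $n,\gamma,\vartheta$. Like the original formula in \cite{CM}, the answer involves a minimization over one real variable. For the half-space it can be simplified.

\begin{Theorem}
\label{T:half}
Let $\C=\R^n_+$. Then $\M(z)$ is the least positive zero of $\mu\mapsto(\mu-2n)F_1(\mu)$. Moreover,
\begin{itemize}
\item[$i)$] if $\kappa^2\ge\frac{n+1}2$, then $m_\gamma(\R^n_+)=\rmH^2+\M(\kappa)$;
\item[$ii)$] if $(\kappa+1)^2\le\frac{7(n+1)}{16}$, then $m_\gamma(\R^n_+)=\rmH^2+2n$;
\item[$iii)$] $m_\gamma(\R^n_+)$ equals the scalar constant $\rmH^2+n-1$ if and only if $\gamma=-n/2$.
\end{itemize}
\end{Theorem}

Part $i)$ applies to every $\gamma\le0$. To describe the unweighted case we introduce
$$
N(t)=2\,\frac{\Gamma\big(\frac{n+2}4+\frac{\sqrt t}2\big)\,\Gamma\big(\frac{n+2}4-\frac{\sqrt t}2\big)}
{\Gamma\big(\frac n4+\frac{\sqrt t}2\big)\,\Gamma\big(\frac n4-\frac{\sqrt t}2\big)}~,\qquad -\infty<t<\frac{(n+2)^2}4~.
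$$

\begin{Theorem}
\label{T:main}
Let $\gamma=0$, so that $\rmH=\frac{n-2}2$. Then $m_0(\R^n_+)$ is the only solution $m\in\big(\frac{n^2}4,\frac{n^2}4+\frac{2n}{n+5}\big]$ of
\begin{equation}
\label{eq:root}
\frac{(t_+-\rmH^2)N(t_-)+(\rmH^2-t_-)N(t_+)}{t_+-t_-}=\frac{n-2}{N(m)}~,\qquad
t_\pm=1+\frac m2\pm\sqrt{\frac{m^2}4+nm}~.
\end{equation}
It satisfies
\begin{equation}
\label{eq:bounds}
\frac{2n^2}{(n+2)(n+17)}\le m_0(\R^n_+)-\frac{n^2}4\le\frac{2n}{n+5}~.
\end{equation}
For fields invariant under the rotations about the $x_n$-axis, (\ref{eq:HL}) holds with the strictly larger constant $\frac{n^2}4+\frac{4n}{n+8}$.
\end{Theorem}

Solving (\ref{eq:root}) numerically, one finds
$$
m_0(\R^3_+)\approx2.994~,\qquad m_0(\R^4_+)\approx4.878~,
$$
to be compared with the scalar constants $9/4$ and $4$ (these decimals play no role in the proofs). By (\ref{eq:bounds}), the gain tends to $2$ as $n\to\infty$. By scaling, $m_0(\R^n_+)$ is also the best constant in any $C^1$ domain $\Omega\subset\R^n_+$ with $0\in\partial\Omega$.

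The last claim in Theorem \ref{T:main} marks a difference from the whole space, where axisymmetric fields give the best constant for $\gamma=0$. There is a second difference. Both in the scalar problem and in (\ref{eq:CM}), the best constant comes from the frequency $\tau=0$, that is, from profiles homogeneous of degree $-\rmH$. In narrow cones, optimal profiles have to oscillate in $\log r$, so that the variable $\tau$ cannot be removed from (\ref{eq:reduction}).

\begin{Theorem}
\label{T:narrow}
There exist $c=c(n)>0$ and $\vartheta_*=\vartheta_*(n,\gamma)>0$ such that, if $\vartheta<\vartheta_*$, then
$$
m_\gamma(\C_\vartheta)\le(1-c)\,\M(\kappa+i\tau)\qquad\text{whenever $|\tau|\le c/\vartheta$ and $\kappa+i\tau\neq0$.}
$$
\end{Theorem}

Section \ref{S:preliminary} contains some facts about tangent fields on spherical caps. The six theorems are then proved, in order, in Section \ref{S:proofs}.

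\bigskip

{\small
\noindent{\bf Notation.}
For objects defined on the sphere, $\nabla$, ${\rm div}$ and $\Delta$ are the spherical operators, and $\|\cdot\|$ is the $L^2$ norm. Tangent fields are identified with $1$-forms. We denote by $\dd$ the exterior derivative, by $\delta$ its adjoint, and by $\Delta_H=\dd\delta+\delta\dd$ the Hodge Laplacian. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and $e_\theta=\partial_\theta\sigma$. An orthogonal map $R$ acts on fields by $(Rv)(\sigma)=R\,v(R^{-1}\sigma)$.

Whenever a tangent field $v$ is given, we write $g=\div v$.
}

\section{Preliminaries}
\label{S:preliminary}

For a tangent field $v$ we put $A(v)=\sum_j\|\nabla(v\cdot e_j)\|^2$.

\begin{Lemma}
\label{L:energy}
Let the tangent field $v$ and the function $f$ be of class $H^1_0(\omega)$. Then
\begin{gather}
\label{eq:energy}
\|\nabla(v+f\sigma)\|^2=A(v)+\|\nabla f\|^2+(n-1)\|f\|^2+4\,\Re\!\int\limits_\omega\bar f g\,d\sigma,\\
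\label{eq:Bochner}
A(v)=\|\dd v\|^2+\|g\|^2-(n-3)\|v\|^2.
\end{gather}
\end{Lemma}

\proof
Let $D$ be the covariant derivative and $\{\epsilon_i\}$ an orthonormal tangent frame. The derivative of $v+f\sigma$ along $\epsilon_i$ is $(D_iv+f\epsilon_i)+(\partial_if-v\cdot\epsilon_i)\sigma$. We sum the squares and integrate by parts to get (\ref{eq:energy}), together with $A(v)=\|Dv\|^2+\|v\|^2$. Now (\ref{eq:Bochner}) is Bochner's formula, as the Ricci curvature equals $n-2$.
\QED

Consequently, for $v\in X(\omega)$ and $\mu\in\R$ we have
\begin{equation}
\label{eq:B}
\begin{aligned}
\B_{z,\mu}(v)&:=|z|^2\big(\|\nabla U_z[v]\|^2-\mu\|U_z[v]\|^2\big)\\
&=|z|^2\big(A(v)-\mu\|v\|^2\big)+\|\nabla g\|^2+(n-1-4\,\Re z-\mu)\|g\|^2,
\end{aligned}
\end{equation}
and $\M(z)\ge\mu$ if and only if $\B_{z,\mu}\ge0$. This form has real coefficients, so it is enough to take real fields $v$ in (\ref{eq:M}). By polarization, Lemma \ref{L:energy} also gives
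\begin{equation}
\label{eq:components}
-\Delta(w\cdot e_j)=\big(\Delta_Hw-(n-3)w\big)\cdot e_j\qquad\text{if $w$ is smooth, tangent, and $\div w=0$.}
\end{equation}

In the rest of this section $\omega=\omega_\vartheta$.

\begin{Lemma}
\label{L:density}
Let $v$ be a tangent field, smooth on $\overline\omega$. Then $v\in X(\omega)$ if and only if both $v$ and $g$ vanish on $\partial\omega$.
\end{Lemma}

\proof
The necessity is clear. Conversely, let $\rho=\vartheta-\theta$ and $v_\theta=v\cdot e_\theta$. On $\partial\omega$ we have $\partial_\theta v_\theta=g=0$. Thus $v$, $g$ and $\nabla v_\theta$ are $O(\rho)$, while $v_\theta=O(\rho^2)$. Let $\eta_\eps=\eta(\rho/\eps)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The first derivatives of $\eta_\eps v$ and of $\div(\eta_\eps v)=\eta_\eps g+v_\theta\partial_\theta\eta_\eps$ are bounded uniformly in $\eps$. Since $\eta_\eps v=v$ for $\rho>2\eps$, we infer that $\eta_\eps v\to v$ in the norm of $X(\omega)$.
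\QED

We recall that $P_\alpha(\theta)$ and $Q_\alpha(\theta)\xi_1$ solve $-\Delta\f=\alpha\f$ on $\S^{n-1}\setminus\{-e_n\}$. Up to a factor, they are the only solutions of these two forms that are smooth at $e_n$. In particular,
\begin{equation}
\label{eq:Q}
Q_\alpha''+(n-2)\cot\theta~Q_\alpha'-\frac{n-2}{\sin^2\theta}\,Q_\alpha=-\alpha Q_\alpha .
\end{equation}
Differentiation of the hypergeometric series gives $P_\alpha'=-\frac\alpha{n-1}Q_\alpha$. We denote by $\Lambda>0$ the least $\alpha$ such that $Q_\alpha(\vartheta)=0$.

\begin{Lemma}
\label{L:Poincare}
Let $\f\in H^1_0(\omega)$, or let $\f\in H^1(\omega)$ depend only on $\theta$. Then
\begin{equation}
\label{eq:Poincare}
\|\nabla\f\|^2\ge\Lambda\Big(\|\f\|^2-\frac1{|\omega|}\Big|\int\limits_\omega\f\,d\sigma\Big|^2\Big).
\end{equation}
Moreover, for any $z\neq0$,
\begin{equation}
\label{eq:two_sided}
\Lambda\big(1-|1+z|^2\vartheta^2\big)\le\M(z)\le\Lambda.
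\end{equation}
\end{Lemma}

\proof
Expand $\f$ in spherical harmonics of $\xi$. On the harmonics of positive degree the least Dirichlet eigenvalue is $\Lambda$. On functions of $\theta$ alone the least positive Neumann eigenvalue is $\Lambda$ as well, by the formula for $P'_\alpha$. This proves (\ref{eq:Poincare}).

Let $U=U_z[v]=v+f\sigma$, so that $g=-zf$. We have $\int_\omega f=0$ and $\int_\omega v\cdot e_j=\int_\omega v\cdot\nabla\sigma_j=z\int_\omega f\sigma_j$. Therefore
$$
\Big|\int\limits_\omega U\,d\sigma\Big|=|1+z|\,\Big|\int\limits_\omega f\,(\sigma-e_n)\,d\sigma\Big|\le|1+z|\,\vartheta\,|\omega|^{1/2}\|U\|,
$$
and the lower bound follows from (\ref{eq:Poincare}). For the upper bound take $v=Q_\Lambda(\theta)(\xi_1e_2-\xi_2e_1)$. This field is divergence-free, belongs to $X(\omega)$ by Lemma \ref{L:density}, and has $J_z(v)=\Lambda$.
\QED

We say that a tangent field is {\it of type $0$} if $v=a(\theta)e_\theta$, and {\it of type $1$} if
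$$
v=[a,b]:=a(\theta)\,\xi_1e_\theta+b(\theta)\,(e_1-\xi_1\xi).
$$
As a form, $[a,b]=a\xi_1\,\dd\theta+b\sin\theta\,\dd\xi_1$. Hence
\begin{equation}
\label{eq:ab}
\div[a,b]=\Big(a'+(n-2)\,\frac{a\cos\theta-b}{\sin\theta}\Big)\xi_1~,\qquad
\dd[a,b]=\big((b\sin\theta)'-a\big)\,\dd\theta\wedge\dd\xi_1 .
\end{equation}
Notice that $\nabla(Q_\alpha\xi_1)=[Q_\alpha',\,Q_\alpha/\sin\theta]$.

\begin{Lemma}
\label{L:toroidal}
The field
$$
w_\mu=\Big[\frac{(n-2)Q_\mu}{\sin\theta}~,~Q_\mu'+(n-3)Q_\mu\cot\theta\Big]
$$
is smooth on $\overline\omega$ and solves
\begin{equation}
\label{eq:toroidal}
\div w=0~,\qquad\Delta_Hw=(\mu+n-3)w\qquad\text{in $\omega$.}
\end{equation}
Any solution of type $1$ is a multiple of $w_\mu$, and any solution of type $0$ vanishes.
\end{Lemma}

\proof
The $2$-form
$$
\Xi=\frac{Q_\mu}{\sin\theta}\,\dd\sigma_n\wedge\dd\sigma_1=-Q_\mu\sin\theta~\dd\theta\wedge\dd\xi_1
$$
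is smooth on $\S^{n-1}\setminus\{-e_n\}$, and
$$
\delta\Xi=\frac{(n-2)Q_\mu}{\sin\theta}\,\xi_1\,\dd\theta+\sin^{4-n}\theta\,\big(Q_\mu\sin^{n-3}\theta\big)'\,\dd\xi_1=w_\mu.
$$
Thus $w_\mu$ is smooth and divergence-free. From (\ref{eq:ab}) and (\ref{eq:Q}) we get $\dd w_\mu=(\mu+n-3)\Xi$, and (\ref{eq:toroidal}) follows.

Solutions to (\ref{eq:toroidal}) are smooth. If $w=[a,b]$ is one of them, then $w\cdot e_n=-a\xi_1\sin\theta$ is a multiple of $Q_\mu\xi_1$ by (\ref{eq:components}), and $b$ is determined by $a$ through $\div w=0$. If $w=ae_\theta$, then $a\sin^{n-2}\theta$ is constant, hence zero.
\QED

The last lemma concerns the hemisphere, where $\lambda_1(\omega)=n-1$ and $\Lambda=2n$.

\begin{Lemma}
\label{L:hemisphere}
Let $\vartheta=\pi/2$. Any $v\in X(\omega)$ satisfies
\begin{equation}
\label{eq:three}
A(v)\ge(n-1)\|v\|^2~,\qquad A(v)+2\|g\|^2\ge2n\|v\|^2~,\qquad\|\nabla g\|^2\ge2n\|g\|^2.
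\end{equation}
If $v\ne0$ is of type $0$, then for any $z\ne0$
\begin{equation}
\label{eq:compare}
\M(z)\le n-1+\frac{2n|z-n|^2}{(n+1)|z|^2+n^2}\le n-1+\frac{4|z-n|^2}{|z|^2+2n}<J_z(v).
\end{equation}
\end{Lemma}

\proof
The first inequality in (\ref{eq:three}) is clear. The third one follows from (\ref{eq:Poincare}), since $g$ has zero mean.

In proving the second one, we can assume by orthogonality that $R_iv=\pm v$ for each of the reflections $R_i:x_i\mapsto-x_i$, $i<n$. If the minus sign occurs at least twice, then every Cartesian component of $v$ is odd in some variable, and $A(v)\ge2n\|v\|^2$ by (\ref{eq:Poincare}). Otherwise $v$ is orthogonal to the fields $\sigma_ie_j-\sigma_je_i$ with $i,j<n$. We extend $v$ to $\S^{n-1}$ so that $R_nv=v$. The extension is of class $H^1$ and is orthogonal to all Killing fields. Write it as $\nabla\phi+w$ with $\div w=0$. The eigenvalues of $\Delta_H$ on divergence-free fields are $(l+1)(l+n-3)$, $l\ge1$, and $l=1$ corresponds to the Killing fields, see \cite{IT}. Hence, with norms taken on $\S^{n-1}$,
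$$
\|\dd v\|^2+3\|g\|^2=\|\dd w\|^2+3\|\Delta\phi\|^2\ge3(n-1)\big(\|w\|^2+\|\nabla\phi\|^2\big)=3(n-1)\|v\|^2 .
$$
By (\ref{eq:Bochner}), this completes the proof of (\ref{eq:three}).

Next, let $v_*=\sigma_n\nabla\sigma_1$. Its divergence is $g_*=-n\sigma_1\sigma_n$, so that $v_*\in X(\omega)$. Normalize the measure by $\|\sigma_1\sigma_n\|=1$. Then $\|\sigma_j\|^2=n+2$ and
$$
\|v_*\|^2=n+1~,\quad\|\dd v_*\|^2=n^2-4~,\quad\|g_*\|^2=n^2~,\quad\|\nabla g_*\|^2=2n^3 .
$$
Thus $A(v_*)=n^2+2n-1$, and
$$
J_z(v_*)=\frac{(n^2+2n-1)|z|^2+n^2(3n-1-4\,\Re z)}{(n+1)|z|^2+n^2}=n-1+\frac{2n|z-n|^2}{(n+1)|z|^2+n^2}~.
$$
This is the first inequality in (\ref{eq:compare}). The second one is elementary.

Finally, let $v\neq0$ be of type $0$. Then $v=\nabla\phi$, where $\phi=\phi(\theta)$ has zero mean. From $\|v\|^2\le\|g\|\,\|\phi\|$ and (\ref{eq:Poincare}) we get $2n\|v\|^2\le\|g\|^2$. In addition $\|\nabla g\|^2>2n\|g\|^2$. Indeed, in case of equality $g$ would be a nonzero multiple of $n\sigma_n^2-1$, which does not vanish on $\partial\omega$. For $\mu=J_z(v)$ we infer from (\ref{eq:Bochner}) and (\ref{eq:B}) that
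$$
0=\B_{z,\mu}(v)>\frac{p(2n)}{2n}\,\|g\|^2,
$$
with $p$ as in (\ref{eq:p}). It remains to observe that
\begin{equation}
\label{eq:p2n}
p(2n)=4|z-n|^2-(\mu-n+1)(|z|^2+2n).
\end{equation}
\QED

\section{Proofs}
\label{S:proofs}

\paragraph{Proof of Theorem \ref{T:sphere}.}
Complex-valued fields may be admitted in (\ref{eq:HL}) without changing the constant. Write $u(r\sigma)=r^{-\rmH}W(t,\sigma)$, where $t=\log r$, and split $W=V+f\sigma$ with $V$ tangent. The two integrals in (\ref{eq:HL}) become
$$
\int\limits_\R\|W\|^2dt\qquad\text{and}\qquad\int\limits_\R\big(\rmH^2\|W\|^2+\|\partial_tW\|^2+\|\nabla W\|^2\big)dt .
$$
Since $n-1-\rmH=\kappa$, the constraint reads $(\partial_t+\kappa)f+\div V=0$. Therefore the unitary Fourier transform in $t$ satisfies $\widehat W(\tau)=U_{\kappa+i\tau}[\widehat V(\tau)]$ for $\tau\ne0$. By Plancherel's theorem, for any $K\in\R$,
\begin{equation}
\label{eq:Plancherel}
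\int\limits_\C|x|^{2\gamma}|\nabla u|^2dx-(\rmH^2+K)\int\limits_\C|x|^{2\gamma-2}|u|^2dx
=\int\limits_\R\frac{\B_{\kappa+i\tau,K-\tau^2}\big(\widehat V(\tau)\big)}{\kappa^2+\tau^2}\,d\tau .
\end{equation}
If $K$ is the infimum in (\ref{eq:reduction}), the last integrand is nonnegative. Thus $m_\gamma(\C)\ge\rmH^2+K$.

Conversely, fix $z=\kappa+i\tau\ne0$, a smooth tangent field $v\ne0$ with compact support in $\omega$, and a nontrivial $\eta\in C^\infty_c(\R)$. The field
$$
W=(\chi'+\kappa\chi)\,v-\chi\,g\,\sigma~,\qquad\chi(t)=e^{i\tau t}\eta(\eps t),
$$
satisfies the constraint and equals $z\chi\,U_z[v]+\eps e^{i\tau t}\eta'(\eps t)v$. As $\eps\to0$, the ratio of the two integrals tends to $\rmH^2+\tau^2+J_z(v)$. We conclude by minimizing over $v$ and $\tau$.
\QED

\paragraph{Proof of Theorem \ref{T:strict}.}
$i)$ Let $K=m_\gamma(\C)-\rmH^2$. For $\tau>0$, let $T(\tau)$ be the operator on the Hilbert space $X(\omega)$ associated with the form $\B_{\kappa+i\tau,K-\tau^2}$. It is nonnegative by Theorem \ref{T:sphere}. By (\ref{eq:B}), it is a polynomial in $\tau^2$, and we extend it as such to complex $\tau$.

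By the Rellich theorem, $T(\tau)$ is a compact perturbation of the operator associated with
$$(\kappa^2+\tau^2)A(v)+\|\nabla g\|^2+\|g\|^2 .$$
The latter is invertible in the sector $|\arg\tau|<\pi/4$ by the Lax--Milgram lemma. For large real $\tau$ the operator $T(\tau)$ is injective, hence invertible. The analytic Fredholm theorem shows that $T(\tau)$ is injective for all real $\tau$ outside a countable set.

Now let $u\in\mathcal D_\gamma(\C)$. By approximation, $\widehat V(\tau)\in X(\omega)$ and $\widehat W(\tau)=U_{\kappa+i\tau}[\widehat V(\tau)]$ for a.e. $\tau$, and (\ref{eq:Plancherel}) holds. If $u$ gives equality in (\ref{eq:HL}), then $\widehat V(\tau)\in\ker T(\tau)$ for a.e. $\tau$. Thus $u=0$.

\medskip

$ii)$ By Theorem \ref{T:sphere}, there exist $\tau_h\to0$ and fields $U_h=U_{\kappa+i\tau_h}[v_h]$ with $\|U_h\|=1$ and $\|\nabla U_h\|^2\to\lambda_1(\omega)$. A subsequence converges weakly in $H^1_0$ to $\f_1e$, where $\f_1>0$ is the first Dirichlet eigenfunction and $e\in\mathbb C^n\setminus\{0\}$. We extend all functions by zero. The fields $r^{-\rmH+i\tau_h}U_h$ are solenoidal in $\R^n\setminus\{0\}$, and in the limit we obtain
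\begin{equation}
\label{eq:invariant}
e\cdot\nabla\Phi=0\quad\text{in $\R^n\setminus\{0\}$,}\qquad\text{where }\Phi=r^{-\rmH}\f_1 .
\end{equation}
We can take $e$ real. Then $\Phi$, and with it its support $\overline\C$, is invariant under translations along $e$. Furthermore,
$$-\Delta\Phi=\big(\lambda_1(\omega)-\rmH(\rmH+2-n)\big)|x|^{-2}\Phi\qquad\text{in $\C$.}$$
Differentiating along $e$, we see that the constant in this equation vanishes. For $\gamma=0$ this is impossible, as $\rmH(\rmH+2-n)<0$.
\QED

\paragraph{Proof of Theorem \ref{T:circular}.}
Let $\mu>0$. By (\ref{eq:Bochner}) and (\ref{eq:B}), a field $v\in X(\omega)$ is in the kernel of $\B_{z,\mu}$ if and only if
\begin{equation}
\label{eq:EL}
|z|^2\big(\Delta_Hv-(\mu+n-3)v\big)+\nabla\big(\Delta g-(n-1-4\,\Re z-\mu)g\big)=0\qquad\text{in $\omega$}
\end{equation}
in the sense of distributions. In this case $J_z(v)=\mu$, unless $v=0$.

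We first describe the solutions to (\ref{eq:EL}). If $v=\nabla\phi$ and $-\Delta\phi=\alpha\phi$, then the left hand side equals $p(\alpha)\nabla\phi$. For an arbitrary solution, we take the divergence and get $p(-\Delta)g=0$. Hence $g$ is smooth, and
$$
g=g_++g_-~,\qquad g_\pm=\pm\frac{(-\Delta-\alpha_\mp)g}{\alpha_+-\alpha_-}~,\qquad-\Delta g_\pm=\alpha_\pm g_\pm .
$$
Put $\phi_\pm=-g_\pm/\alpha_\pm$. Then $v-\nabla\phi_+-\nabla\phi_-$ is a divergence-free solution to (\ref{eq:EL}). We have shown that the solutions are precisely the fields
$$
v=\nabla\phi_++\nabla\phi_-+w~,\qquad\text{where $-\Delta\phi_\pm=\alpha_\pm\phi_\pm$ and $w$ solves (\ref{eq:toroidal}).}
$$
In particular, they are smooth in $\omega$. The decomposition is unique. If $v$ is of type $0$ or $1$, the three summands are of the same type.

By Lemma \ref{L:toroidal}, the solutions of type $0$ are $v=c_+\nabla P_++c_-\nabla P_-$. Lemma \ref{L:density} shows that $v\in X(\omega)$ if and only if
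$$
c_+\alpha_+Q_++c_-\alpha_-Q_-=0~,\qquad c_+\alpha_+P_++c_-\alpha_-P_-=0\qquad\text{at $\theta=\vartheta$.}
$$
This system has a nontrivial solution exactly when $F_0(\mu)=0$. The solutions of type $1$ are
$$v=c_+\nabla(Q_+\xi_1)+c_-\nabla(Q_-\xi_1)+c_0w_\mu=:[a,b].$$
The conditions $g=a=b=0$ at $\theta=\vartheta$ amount to a linear system for $(c_+,c_-,c_0)$, with matrix
$$
\begin{pmatrix}
\alpha_+Q_+&\alpha_-Q_-&0\\
Q_+'&Q_-'&(n-2)Q_\mu/\sin\vartheta\\
Q_+&Q_-&Q_\mu'\sin\vartheta+(n-3)Q_\mu\cos\vartheta
\end{pmatrix}.
$$
Its determinant is $F_1(\mu)\sin\vartheta$. Thus, for $j=0,1$,
\begin{equation}
\label{eq:iff}
F_j(\mu)=0\quad\Longleftrightarrow\quad\text{the kernel of $\B_{z,\mu}$ contains a nontrivial field of type $j$.}
\end{equation}
Together with (\ref{eq:two_sided}), this shows that no positive zero of $Q_\mu(\vartheta)F_0(\mu)F_1(\mu)$ is smaller than $\M(z)$.

\medskip

It remains to prove that $\mu=\M(z)$ is a zero. This is clear if $\mu=\Lambda$, so we assume that $\mu<\Lambda$. Let $v$ be a minimizer. By (\ref{eq:Poincare}), the vector $I(v)=\int_\omega U_z[v]\,d\sigma$ does not vanish. Let $G=O(n-1)$ be the group of orthogonal maps fixing $e_n$, with its Haar probability measure. The kernel of $\B_{z,\mu}$ is a closed $G$-invariant subspace containing $v$, and $I(Rv)=R\,I(v)$ for $R\in G$.

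If $I(v)\cdot e_n\ne0$, then $\int_GRv\,dR$ is a nontrivial element of the kernel. It is $G$-invariant, hence of type $0$, and $F_0(\mu)=0$.

Otherwise we can assume that $I(v)\cdot e_1\ne0$. For $y\in\R^{n-1}$ the field
$$
v_y=\int\limits_G(y\cdot Re_1)\,Rv~dR
$$
is in the kernel. Moreover $v_{e_1}\ne0$, because $I(v_{e_1})\cdot e_1=\frac1{n-1}I(v)\cdot e_1$. We have $v_{Ry}(R\sigma)=R\,v_y(\sigma)$. So, at a point $\sigma\ne e_n$, the linear map
$$
y\mapsto v_y(\sigma)~,\qquad\R\xi\oplus\xi^\perp\to\R e_\theta\oplus\xi^\perp,
$$
commutes with the full orthogonal group of $\xi^\perp\subset\R^{n-1}$. It follows that
$$v_y(\sigma)=a\,(y\cdot\xi)\,e_\theta+b\,\big(y-(y\cdot\xi)\xi\big),$$
and by equivariance $a,b$ depend only on $\theta$. Thus $v_{e_1}$ is of type $1$, and $F_1(\mu)=0$ by (\ref{eq:iff}).
\QED

\paragraph{Proof of Theorem \ref{T:half}.}
By (\ref{eq:iff}) and (\ref{eq:compare}), all positive zeros of $F_0$ are strictly larger than $\M(z)$. As $\Lambda=2n$, the first claim follows from Theorem \ref{T:circular}.

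\medskip

$i)$ Let $K=\M(\kappa)\le2n$. Averaging the first two inequalities in (\ref{eq:three}), we get $A(v)+\|g\|^2\ge\frac{3n-1}2\|v\|^2$. Therefore
$$
\begin{aligned}
\B_{\kappa+i\tau,K-\tau^2}(v)&=\B_{\kappa,K}(v)+\tau^2\big(A(v)+\|g\|^2+(\kappa^2+\tau^2-K)\|v\|^2\big)\\
&\ge\tau^2\Big(\kappa^2-\frac{n+1}2\Big)\|v\|^2\ge0 .
\end{aligned}
$$
Hence $\tau^2+\M(\kappa+i\tau)\ge K$ for every $\tau$, and Theorem \ref{T:sphere} applies.

\medskip

$ii)$ Since $\M\le2n$, it suffices to check that $\tau^2+\M(\kappa+i\tau)\ge2n$. Put $\eps=\tau^2/(n+1)$. If $\eps\ge1$, this follows from $\M\ge n-1$. If $\eps<1$, a convex combination of the first two inequalities in (\ref{eq:three}) gives
$$A(v)\ge(2n-\tau^2)\|v\|^2-2(1-\eps)\|g\|^2 .$$
Using also the third one, we obtain
$$
\begin{aligned}
\B_{\kappa+i\tau,2n-\tau^2}(v)&\ge\big(\tau^2+n-1-4\kappa-2(1-\eps)(\kappa^2+\tau^2)\big)\|g\|^2\\
&\ge\big((n+1)(1-\eps+2\eps^2)-2(\kappa+1)^2\big)\|g\|^2 .
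\end{aligned}
$$
The last quantity is nonnegative, because $1-\eps+2\eps^2\ge7/8$.

\medskip

$iii)$ If $\gamma=-n/2$, then $\kappa=n$ and $\M(\kappa)=n-1$ by (\ref{eq:compare}). Conversely, if the two constants agree, then (\ref{eq:invariant}) holds with $\Phi=|x|^{-\rmH-1}x_n$ in $\R^n_+$. This means that $(e\cdot e_n)|x|^2=(\rmH+1)(e\cdot x)x_n$. Letting $x_n\to0$ we find $e\cdot e_n=0$. Hence $\rmH=-1$, that is, $\gamma=-n/2$.
\QED

\paragraph{Proof of Theorem \ref{T:main}.}
Here $\kappa=n/2$ and $\rmH^2+n-1=n^2/4$. Since $n\ge3$, part $i)$ of Theorem \ref{T:half} gives $m_0(\R^n_+)=\rmH^2+\M(n/2)$. By Theorem \ref{T:strict} and (\ref{eq:compare}), the number $\beta=m_0(\R^n_+)-\frac{n^2}4$ satisfies
$$0<\beta\le\frac{2n}{n+5}<2 .$$

We first derive (\ref{eq:root}). We apply Gauss's formula
$$
{}_2F_1\Big(a,b;\frac{a+b+1}2;\frac12\Big)=\frac{\sqrt\pi~\Gamma\big(\frac{a+b+1}2\big)}{\Gamma\big(\frac{a+1}2\big)\Gamma\big(\frac{b+1}2\big)}
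$$
to the series defining $Q_\alpha$ and to its derivative, and get
$$
\frac{Q_\alpha'(\pi/2)}{Q_\alpha(\pi/2)}=N(\alpha+\rmH^2)\qquad\text{for $\alpha<2n$.}
$$
Take any $m\in\big(\frac{n^2}4,\frac{n^2}4+\frac{2n}{n+5}\big]$, and let $\mu=m-\rmH^2<2n$, $z=n/2$. Then
$$p(t-\rmH^2)=(t-1)^2-m(t+n-1),$$
so that $\alpha_\pm=t_\pm-\rmH^2$. Since $\frac{2n}{n+5}<\frac{4n}{n+8}$, formula (\ref{eq:p2n}) gives $p(2n)>0$, that is, $\alpha_+<2n$. We can thus divide $F_1(\mu)$ by $(\alpha_+-\alpha_-)Q_+Q_-Q_\mu$. If $L(m)$ denotes the left hand side of (\ref{eq:root}), the equation $F_1(\mu)=0$ becomes $L(m)N(m)=n-2$. By Theorem \ref{T:half}, $m_0(\R^n_+)$ is a solution.

To prove uniqueness, notice that for $\alpha<2n$ equation (\ref{eq:Q}) gives
$$
N(\alpha+\rmH^2)=\min_{y(\pi/2)=1}\int\limits_0^{\pi/2}\Big(y'^2+\frac{n-2}{\sin^2\theta}\,y^2-\alpha y^2\Big)\sin^{n-2}\theta~d\theta .
$$
Hence $N$ is concave and strictly decreasing. As $N(n^2/4)=0$, the right hand side of (\ref{eq:root}) is strictly increasing on our interval. On the other hand, $L(m)$ is the value at $\rmH^2\in(t_-,t_+)$ of the chord of $N$ over $[t_-,t_+]$. When $m$ increases, $t_+$ increases and $t_-$ decreases. By concavity $L$ is nonincreasing, and the solution is unique.

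\medskip

Next we prove the lower bound in (\ref{eq:bounds}). Let $U=U_{n/2}[v]$, where $v$ is a real minimizer of type $1$, and normalize the measure by $\|\sigma_1\sigma_n\|=1$. An integration by parts shows that $U$ is orthogonal to
$$
Z=\nabla(\sigma_1\sigma_n)-\frac n2\,\sigma_1\sigma_n\sigma=\sigma_ne_1+\sigma_1e_n-\frac{n+4}2\,\sigma_1\sigma_n\sigma .
$$
We split $Z=Z^{(1)}+Z^{(3)}+Z_ne_n$, where $Z_n=Z\cdot e_n$ and $Z^{(1)}=\frac n{2(n+2)}\sigma_ne_1$. The components of $Z^{(3)}$ are multiples of $\sigma_n(\sigma_1^2-\frac1{n+2})$ and of $\sigma_1\sigma_j\sigma_n$, $1<j<n$. These are Dirichlet eigenfunctions with eigenvalue $3(n+1)$. From $\|Z\|^2=2n+\frac{n^2}4$ and $\|\sigma_1\sigma_n^2\|^2=\frac3{n+4}$ we find
$$
4\|Z^{(1)}\|^2=\frac{n^2}{n+2}~,\qquad4\|Z_n\|^2=3n+4~,\qquad4\|Z^{(3)}\|^2\le n^2+5n-4 .
$$
Let $U^{(1)}$ and $U^{(3)}$ be the projections of $U-U_ne_n$ on the Dirichlet eigenspaces with eigenvalues $n-1$ and $3(n+1)$. Since $v$ is of type $1$, the field $U^{(1)}$ is a multiple of $\sigma_ne_1$, and $U_n$ is orthogonal to $\sigma_n$. We have $\|\nabla U\|^2=(n-1+\beta)\|U\|^2$ with $\beta<2$, while the second Dirichlet eigenvalue is $2n$. Hence $U^{(1)}\ne0$ and
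$$
(2n+2)\|U^{(3)}\|^2+(n-1)\|U_n\|^2\le\beta\,\|U^{(1)}\|^2 .
$$
The orthogonality to $Z$ gives $\|U^{(1)}\|\,\|Z^{(1)}\|\le\|U^{(3)}\|\,\|Z^{(3)}\|+\|U_n\|\,\|Z_n\|$. By the Cauchy--Schwarz inequality,
$$
\frac{n^2}{n+2}\le\beta\Big(\frac{n^2+5n-4}{2n+2}+\frac{3n+4}{n-1}\Big)\le\beta\Big(\frac{n+4}2+\frac{13}2\Big),
$$
and (\ref{eq:bounds}) is proved.

\medskip

Finally, let $u$ be axisymmetric. Then so are the fields $\widehat V(\tau)$ in (\ref{eq:Plancherel}). If $n\ge4$, they are of type $0$. For $z=\frac n2+i\tau$ we have $|z-n|=|z|\ge\frac n2$, and (\ref{eq:compare}) gives $J_z\ge K:=n-1+\frac{4n}{n+8}$ on fields of type $0$. If $n=3$, there is also an azimuthal part $h(\theta)(\xi_1e_2-\xi_2e_1)$. It is odd under $R_1$, whereas fields of type $0$ are even, so the two parts decouple in (\ref{eq:B}). On the azimuthal part $J_z\ge2n>K$ by (\ref{eq:Poincare}). In all cases the right hand side of (\ref{eq:Plancherel}) is nonnegative, which is the last claim.
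\QED

\paragraph{Proof of Theorem \ref{T:narrow}.}
Let $B$ be the unit ball in $\R^{n-1}$, and let $j$ be the first positive zero of the Bessel function of order $\frac{n-1}2$. Then $j^2$ is both the second Dirichlet eigenvalue of $B$ and its first positive radial Neumann eigenvalue. Rescaling the cap, we see that $\vartheta^2\Lambda\to j^2$ as $\vartheta\to0$.

We claim that there exists a solenoidal field $u\in C^\infty_c(B\times\R;\mathbb C^n)$ such that
\begin{equation}
\label{eq:pipe}
\int|\nabla u|^2dx<j^2\int|u|^2dx .
\end{equation}
This is a property of the Stokes modes of a circular pipe, which are classical in hydrodynamic stability, see for instance \cite{SG}. We check it directly in any dimension. Below, norms are taken in $L^2(B)$.

Let $\phi$ be the radial Neumann eigenfunction with eigenvalue $j^2$, let $\phi_0$ be its boundary value, and put $\psi=\phi-\phi_0\in H^2_0(B)$. Then $\partial_1\psi$ is a Dirichlet eigenfunction with eigenvalue $j^2$. The Pohozaev identity reads $j^2\phi_0^2|\partial B|=2\|\nabla\phi\|^2$, that is, $j^2\phi_0^2|B|=2\|\partial_1\psi\|^2$. As $\phi$ has zero mean, we infer that
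$$
\|\nabla\psi\|^2-j^2\|\psi\|^2=-j^2\phi_0^2|B|=-2\|\partial_1\psi\|^2 .
$$
Take a nontrivial $\eta\in C^\infty_c(\R)$, a number $k>0$, and the solenoidal field
$$
u=(\partial_n\Psi)e_1-(\partial_1\Psi)e_n~,\qquad\Psi=\psi(x_1,\dots,x_{n-1})\,e^{ikx_n}\eta(\eps x_n).
$$
As $\eps\to0$, its Rayleigh quotient tends to
$$
k^2+\frac{k^2\|\nabla\psi\|^2+\|\nabla\partial_1\psi\|^2}{k^2\|\psi\|^2+\|\partial_1\psi\|^2}
=j^2+k^2\Big(1-\frac{2\|\partial_1\psi\|^2}{k^2\|\psi\|^2+\|\partial_1\psi\|^2}\Big),
$$
which is less than $j^2$ if $k$ is small. We approximate $\psi$ in $H^2$ by functions in $C^\infty_c(B)$ and obtain (\ref{eq:pipe}).

For small $\vartheta$ the field $u(x-e_n\cot\vartheta)$ is supported in $\C_\vartheta$, and $\vartheta|x|\to1$ uniformly on its support as $\vartheta\to0$. Therefore $\limsup_{\vartheta\to0}\vartheta^2m_\gamma(\C_\vartheta)$ does not exceed the Rayleigh quotient of $u$. By (\ref{eq:pipe}), there exists $c=c(n)\in(0,\frac14)$ such that
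$$m_\gamma(\C_\vartheta)\le(1-2c)\Lambda\qquad\text{for all small $\vartheta$.}$$
If in addition $|1+\kappa|\vartheta\le c$ and $|\tau|\le c/\vartheta$, then (\ref{eq:two_sided}) gives $\M(\kappa+i\tau)\ge(1-4c^2)\Lambda\ge(1-c)\Lambda$. Since $1-2c\le(1-c)^2$, the theorem follows.
\QED

\end{document}
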